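\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\cS{\mathcal{S}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}

\title{Optimal depth for almost all Clifford operations on a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we study the two-qubit depth of Clifford operations on a line of $n$ qubits, with free one-qubit gates and no ancillas. We prove that almost every Clifford operation has depth $2n+o(n)$. The best previous construction has depth at most $6n$, and about $5n$ on random inputs. We deduce that every Clifford operation has depth at most $4n+o(n)$, which answers, for large $n$, a question of Goubault de Brugi\`ere, Javadi-Abhari, Cam and Martiel. The proof combines an enumeration of kite-shaped circuits, arranged along a reduced word, with a concentration theorem for the rank metric on $\Sp_{2n}(\F_2)$.
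\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Clifford group on $n$ qubits is generated by the Hadamard, phase and CNOT gates. Modulo Pauli operators and phases it is the symplectic group $\Sp_{2n}(\F_2)$. Its elements encode stabilizer codes, and uniformly random elements are used in randomized benchmarking and shadow tomography. When the qubits lie on a line and only neighbors interact, the standard cost of a Clifford operation is its {\it depth}, the least number of layers of CNOT gates needed to compute it. The depth is at most linear in $n$, and the problem is to find the constant.

Kutin, Moulton and Smithline \cite{KMS} showed that every circuit of CNOT gates can be rewritten on a line in depth $5n$. With the normal form of Aaronson and Gottesman \cite{AG}, this gives depth $25n$ for Clifford operations. The bound was lowered to $14n-4$ by Maslov and Roetteler \cite{MRo}, to $9n$ by Bravyi and Maslov \cite{BM}, and to $7n-4$ by Maslov and Yang \cite{MY} (see also \cite{GMV}). Recently Goubault de Brugi\`ere, Javadi-Abhari, Cam and Martiel \cite{GJCM} obtained $6n$. They found numerically that their circuits have depth close to $5n$ on random inputs, and they asked whether $5n$ always suffices. Maslov \cite{Mas} obtained $4n$ when the line is replaced by an even cycle. In the other direction, a rank argument gives a lower bound of about $2n$ on the line.

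In this paper we prove that the lower bound is the truth for almost all Clifford operations: with probability $1-O(1/n)$, a uniformly random one has depth $2n+o(n)$. It follows that {\it every} Clifford operation has depth at most $4n+o(n)$, so the question of \cite{GJCM} has a positive answer for large $n$. We do not determine the worst-case constant, which now lies between $2$ and $4$. Our results are asymptotic existence statements, and we give no efficient algorithm for finding the circuits.

The proof has three parts. We first show that circuits of depth $2n+o(n)$ compute at least $2^{2n^2-o(n^2)}$ different operations. Such a circuit has at most about $n^2$ CNOT gates, so we must recover two bits from each gate. We do this by removing gates from the end and watching the position of a subspace relative to the standard flag. We then show that a set of this size is within rank $o(n)$ of almost every element of the group. Finally we show that the difference can be corrected by a few qubits which travel through the circuit while it runs.

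Several ingredients come from earlier work. Reading off the factors of a reduced word from a flag is a standard use of the Bruhat decomposition; compare \cite{Deo,MR}. Sorting networks, and the device of bringing distant qubits to the middle of the line and back, are used in \cite{KMS}. Storing information in one-qubit gates inserted into a fixed CNOT circuit goes back to \cite{MRo,MY}. Our concentration theorem rests on the leftover hash lemma \cite{ILL}, applied one column at a time as for block sources \cite{CG}. A random shift of low rank is also used by Tamiya \cite{Tam}, who determines the asymptotic depth when all pairs of qubits may interact.

{\bf Organization.} In Section \ref{s:back} we fix the model, state the main theorems and prove the lower bound. In Sections \ref{s:moves} and \ref{s:kites} we introduce moves, diamonds and kites, and count the subspaces they produce. In Section \ref{s:tours} we assemble kites into circuits called tours, which we enumerate in Section \ref{s:enum}. Section \ref{s:conc} contains the concentration theorem and the proofs of the main theorems.

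\section{Clifford circuits on a line}\label{s:back}

All vector spaces are over $\F_2$, logarithms are to base $2$, and implied constants are absolute. We write $H(\cdot)$ for Shannon entropy.

\subsection{The symplectic group}
Let $V=V_1\oplus\cdots\oplus V_n$. The space $V_i$ of the {\it site} $i$ has basis $X_i,Z_i$ and dual coordinates $x_i,z_i$. The symplectic form is $\omega=\sum_i x_i\wedge z_i$. For a set $I$ of sites put $V_I=\bigoplus_{i\in I}V_i$, and regard $\Sp(V_I)$ as a subgroup of $\Sp(V)$. We have
\begin{equation}\label{e:order}
2^{2n^2}\le |\Sp(V)|=2^{2n^2+n}\prod_{i=1}^n(1-4^{-i}),
\end{equation}
and the last product exceeds $2/3$. By Witt's theorem, $\Sp(V)$ is transitive on nondegenerate subspaces of each dimension.

For $p,q\in V$ with $\omega(p,q)=0$, define $\Lambda(p,q)\in\Sp(V)$ by
$$\Lambda(p,q)v=v+\omega(v,p)q+\omega(v,q)p.$$

\subsection{Depth}
A {\it local gate} is an element of some $\Sp(V_i)$. The {\it cut} $i$ lies between the sites $i$ and $i+1$. A {\it gate at cut $i$} is an element $\Lambda(p,q)$ with $0\ne p\in V_i$ and $0\ne q\in V_{i+1}$. All of these are conjugate under local gates to the CNOT gate $\Lambda(Z_i,X_{i+1})$, which adds $x_i$ to $x_{i+1}$ and $z_{i+1}$ to $z_i$. A {\it layer} is a product of gates at cuts, no two sharing a site. The {\it depth} $d(U)$ of $U\in\Sp(V)$ is the least number of layers in an expression for $U$ as a product of layers and local gates. Pauli operators are products of one-qubit gates, so this is the usual CNOT depth of any Clifford operation lifting $U$.

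We need a linear bound for small subcircuits.

\begin{theorem}\cite{MY}\label{t:MY}
If $I$ is an interval, then every element of $\Sp(V_I)$ has a circuit on $I$ of depth at most $7|I|$.
\end{theorem}

\begin{problem}
Determine the asymptotic depth of a typical element of $\Sp(V)$, and decide whether every element has depth at most $5n$.
\end{problem}

Our main results are the following.

\begin{theorem}\label{t:main}
All but a proportion $O(1/n)$ of the elements $U\in\Sp(V)$ satisfy
$$2n-O(\log n)\le d(U)\le 2n+O(n^{8/9}\log^2 n).$$
\end{theorem}

\begin{theorem}\label{t:all}
Every $U\in\Sp(V)$ satisfies $d(U)\le 4n+O(n^{8/9}\log^2n)$.
\end{theorem}

The lower bound is the familiar cut-rank argument.

\begin{proof}[Proof of the lower bound in Theorem \ref{t:main}]
Let $\rho_i(U)$ be the rank of the block of $U$ from $V_{[1,i]}$ to $V_{[i+1,n]}$. A gate at cut $i$ changes $\rho_i$ by at most one, and no other gate changes it. Moreover $\rho_i(U)=2i-\dim(UV_{[1,i]}\cap V_{[1,i]})$. For $i\le n/2$ and uniform $U$, the expected number of nonzero vectors in this intersection is $(4^i-1)^2/(4^n-1)\le1$. Hence $\rho_i(U)\ge 2i-\log(n+1)$ with probability at least $1-1/n$. Apply this to the cuts $\lfloor n/2\rfloor-1$ and $\lfloor n/2\rfloor$. The gates at these cuts all share a site, so they lie in different layers.
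\end{proof}

\section{Moves and diamonds}\label{s:moves}

\subsection{Local subspaces}
Let $A\subset V$ be a subspace and $I=[i,j]$ an interval. The {\it local subspace} $A[I]$ is the projection of $A\cap V_{[1,j]}$ to $V_I$. The {\it occupation number} of the site $i$ is $a_i=\dim A[\{i\}]\in\{0,1,2\}$, and we picture $a_i$ particles at that site. These numbers record the Schubert cell containing $A$. The next lemma is immediate from the definition.

\begin{lemma}\label{l:local}
We have $\dim A[I]=\sum_{i\in I}a_i$, and $(A[I])[J]=A[J]$ for intervals $J\subset I$. If $G\in\Sp(V_I)$, then $(GA)[I]=G(A[I])$, and $(GA)[J]=A[J]$ for intervals $J$ disjoint from $I$.
\end{lemma}

A gate at cut $i$ is a {\it move} for $A$ if it changes $(a_i,a_{i+1})$ to $(a_i-1,a_{i+1}+1)$.

\begin{lemma}\label{l:move}
If $a_i\ge1$ and $a_{i+1}\le1$, then there is a move at cut $i$.
\end{lemma}

\begin{proof}
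Choose $v\in A[\{i\}]$ and $p\in V_i$ with $\omega(v,p)=1$, and choose $q\in V_{i+1}\setminus A[\{i+1\}]$. Then $\Lambda(p,q)$ replaces $A[\{i+1\}]$ by $A[\{i+1\}]+\langle q\rangle$. The sum $a_i+a_{i+1}$ is unchanged.
\end{proof}

Let $\sigma$ be the reflection of the line, and put $A^\dagger=\sigma(A^\perp)$. The orthogonal complement of $A[\{i\}]$ in $V_i$ is the projection of $A^\perp\cap V_{[i,n]}$. So the occupation number of $A^\dagger$ at $\sigma(i)$ is $2-a_i$. Since $(GA)^\dagger=\sigma G\sigma A^\dagger$, a gate is a move for $A$ if and only if its reflection is a move for $A^\dagger$.

\subsection{Diamonds}
Suppose that $A$ has occupation numbers $1^w0^w$ on an interval of $2w$ sites. Number these sites $1,\dots,2w$.

\begin{definition}
The {\it random diamond} on this interval is the following circuit. First apply local gates, depending on $A$, so that $A[\{i\}]=\langle X_i\rangle$ for $1\le i\le w$. Then apply the {\it staircases} $v=1,\dots,w$ in order. The staircase $v$ consists of the following operations for $k=1,\dots,w$ in order, where $i=w+v-k$:
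\begin{enumerate}
\item apply $\Lambda(Z_i,X_{i+1})$;
\item add $b_kx_i$ to $z_i$, and then add $c_kz_i$ to $x_i$.
\end{enumerate}
Each staircase uses $2w$ fresh uniform bits $b_k,c_k$.
\end{definition}

The next proposition says that these bits can nearly be recovered from the output.

\begin{proposition}\label{p:diamond}
Every CNOT gate of the random diamond is a move. Let $g_v$ be the list of bits of the staircase $v$, and let $A_v$ be the image of $A$ just after this staircase. If $A$ is random and independent of the bits, then
$$\sum_{v=1}^w H(g_v\mid A_v)=O\bigl(w\log^2(2w)\bigr).$$
\end{proposition}

\begin{proof}
Consider the local subspace on $[v,v+w]$ just before the staircase $v$. Assume inductively that the local subspaces at its first $w$ sites are the lines $\langle X_i\rangle$. The last site is empty, so its coordinates vanish on this space. Let $\xi_k,\zeta_k$ be the restrictions of $x_{w+v-k},z_{w+v-k}$ to the space, and put $\Phi_k=\langle\xi_1,\dots,\xi_k\rangle$. Our assumption says that the $\xi_k$ form a basis of the dual space and that $\zeta_k\in\Phi_{k-1}$. Thus $\zeta=L\xi$ for a strictly lower triangular matrix $L$.

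Put $\varphi_0=\psi_0=0$. The $k$-th step of the staircase leaves the coordinates $(\xi_k',\zeta_k')$ at the site $i+1$ and $(\varphi_k,\psi_k)$ at the site $i$, where
\begin{equation}\label{e:rec}
\xi_k'=\xi_k+\varphi_{k-1},\qquad \zeta_k'=\psi_{k-1},\qquad
\psi_k=\psi_{k-1}+\zeta_k+b_k\xi_k,\qquad \varphi_k=\xi_k+c_k\psi_k.
\end{equation}
By induction $\varphi_k,\psi_k\in\Phi_k$. Hence $\xi_1',\dots,\xi_k'$ is a basis of $\Phi_k$, and $\zeta'_k\in\Phi_{k-1}$. So each CNOT gate is a move, and the assumption holds for the next staircase, with $(\xi',\zeta')$ in place of $(\xi,\zeta)$.

We now try to recover the bits from $A_v$. The coordinates on $A_v[[v,v+w]]$ are the functionals $\xi'_k,\zeta'_k,\varphi_w,\psi_w$. Thus $A_v$ determines all the $\psi_k$ and $\Phi_k$. By \eqref{e:rec}, $b_k=1$ if and only if $\psi_k\notin\Phi_{k-1}$, and
$$\sum_{k=1}^w c_k\psi_k=\varphi_w+\sum_{k=1}^w\xi'_k.$$
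So $b$ is determined, and $c$ lies in a known affine space of dimension $w-\dim\langle\psi_1,\dots,\psi_w\rangle$. Put $T=L+\diag(b)$, and let $\Sigma$ be the lower triangular matrix with all entries on and below the diagonal equal to $1$. Then $\psi=\Sigma T\xi$, and so
\begin{equation}\label{e:cor}
H(g_v\mid A_v)\le\E\corank T.
\end{equation}

Number the diagonals of a lower triangular matrix $0,1,\dots$, starting with the main one. Condition on $A$ and on the bits $c$ of all the staircases. We claim that, for the staircase $v$, the entries on the diagonals $0,\dots,v-1$ of $T$ are independent and uniform. This is clear for $v=1$. Let $J$ be the matrix with ones on diagonal $1$ and zeros elsewhere. By \eqref{e:rec},
$$\xi'=M\xi,\qquad M=1+J+J\diag(c)\Sigma T,\qquad \zeta'=J\Sigma TM^{-1}\xi'.$$
The diagonal $e$ of $M$, and hence of $M^{-1}$, depends only on the diagonals of $T$ numbered less than $e$. Therefore the diagonal $e$ of $\Sigma TM^{-1}$ is the diagonal $e$ of $T$ plus a function of the earlier diagonals of $T$. It follows that the diagonals $0,\dots,v-1$ of $\Sigma TM^{-1}$ are jointly uniform. So are the diagonals $1,\dots,v$ of the next matrix $L'=J\Sigma TM^{-1}$. The next bits $b$ supply diagonal $0$, and the claim follows.

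Cut $T$ into $\lceil w/v\rceil$ diagonal blocks of size at most $v$. By the claim each block is a uniform lower triangular matrix. For such a matrix of size $h$, a vector whose first nonzero entry is in position $i$ lies in the kernel with probability $2^{-(h-i+1)}$. So the kernel has expected size $1+h/2$, and the expected corank is at most $\log(1+h)$. The corank of $T$ is at most the sum of the coranks of the blocks. Hence $\E\corank T\le\lceil w/v\rceil\log(1+v)$. Now sum \eqref{e:cor} over $v$.
\end{proof}

\section{Kites}\label{s:kites}

Consider an interval of $a+b$ sites, numbered from $1$. A {\it crossing of type $(a,b)$} is an element $G\in\Sp(V_{[1,a+b]})$ with $GV_{[1,a]}\cap V_{[1,b]}=0$. Equivalently, $GV_{[1,a]}$ has occupation numbers $0^b2^a$. A {\it family} is a set of crossings of one type for which the subspaces $GV_{[1,a]}$ are distinct. A family has at most $2^{4ab}$ members, and this bound is nearly attained.

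\begin{lemma}\label{l:family}
There is a family of type $(a,b)$ with at least $2^{4ab-a}$ members.
\end{lemma}

\begin{proof}
By Witt's theorem it suffices to count the maps $R:V_{[b+1,b+a]}\to V_{[1,b]}$ whose graphs are nondegenerate. Choose $(p,q)=(RX_i,RZ_i)$ for one site $i$ at a time. Let $\pi$ be the orthogonal projection away from the nondegenerate space constructed so far. The enlarged space is nondegenerate if and only if $\omega(X_i+\pi p,Z_i+\pi q)=1$, that is, $\omega(\pi p,\pi q)=0$. This holds for at least half of the $2^{4b}$ pairs $(p,q)$.
\end{proof}

For $a=b=m$ we need families of shallow crossings.

\begin{definition}
For $\epsilon=\pm1$, the {\it kite} $K_\epsilon$ is the set of pairs
$$(x,t)=(x,\,2j+\epsilon|x|),\qquad |x|<j\le 2m-|x|.$$
A circuit {\it of shape $K_\epsilon$} on $2m$ sites has one gate at cut $m+x$ in layer $t$ for each $(x,t)\in K_\epsilon$, together with arbitrary local gates.
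\end{definition}

Since $t\equiv x \pmod 2$, the gates of a layer are disjoint. A kite has $2m^2$ gates and is symmetric under $x\mapsto-x$. It consists of the points with $t\equiv x\pmod 2$ in the quadrilateral
\begin{equation}\label{e:quad}
(2+\epsilon)|x|+2\le t\le 4m-(2-\epsilon)|x|.
\end{equation}

\begin{example}
For $m=2$, the kite $K_{-1}$ has gates at the middle cut in layers $2,4,6,8$, and at both outer cuts in layers $3,5$. If all its gates are moves, the occupation numbers of $V_{[1,2]}$ evolve as
$$2200\to2110\to1201\to1111\to0202\to0112\to0022.$$
\end{example}

\begin{theorem}\label{t:kite}
For $m\ge2$ and each $\epsilon$, there is a family of type $(m,m)$ with at least $2^{4m^2-O(m^{3/2}\log^2m)}$ members, each computed by a circuit of shape $K_\epsilon$.
\end{theorem}

We first describe how the particles travel. In this section we refer to the cut $m+x$ as $x$.

\begin{lemma}\label{l:particles}
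Start with $A=V_{[1,m]}$. If all earlier gates of $K_\epsilon$ are moves, then the next gate can be chosen to be a move. After all the moves, the occupation numbers are $0^m2^m$.
\end{lemma}

\begin{proof}
Number the $2m$ particles from right to left, and assign the gate with parameters $(x,j)$ to the particle $k=j-x$. The gates of the particle $k$ are at the cuts $1-\lceil k/2\rceil\le x\le m-\lceil k/2\rceil$, in layers
$$t(k,x)=2k+2x+\epsilon|x|.$$
These are the $m$ cuts to the right of its starting site, and $t(k,x+1)-t(k,x)\in\{1,3\}$. Since $t(k-1,x)<t(k,x)$, the particles stay in order. Since $t(k-2,x+1)<t(k,x)$, the site which the particle $k$ is about to enter holds no particle other than $k-1$. Now apply Lemma \ref{l:move}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:kite}]
Put $w=\lceil\sqrt m\rceil$. Give the gates the integer coordinates $u=(t-x)/2$ and $v=(t+x)/2$, and divide the $(u,v)$-plane into $w\times w$ {\it cells}, symmetrically in $u$ and $v$. If two gates share a site, then the later one has weakly larger $u$ and $v$. So we may execute the kite one cell at a time, in any linear extension of the product order on cells. This preserves the order of the gates on each site, and hence the occupation numbers which each gate meets.

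Call a cell {\it interior} if all lattice points within distance $2$ of it are gates of the kite, and $x$ has a constant nonzero sign on them. By \eqref{e:quad}, the other cells contain $O(mw)$ gates in all.

Consider an interior cell with $\epsilon x<0$. Here $t=2k+x$, so the gate $(u,v)$ moves the particle $u$. The earlier gate $(u-1,v)$ has taken the particle $u-1$ out of its right site. Only the later gate $(u+1,v)$ brings the particle $u+1$ into its left site. So every gate of the cell changes $(1,0)$ to $(0,1)$. The cell covers $2w$ sites. The first gate on each of the left $w$ sites has it as its left site, and the first gate on each of the right $w$ sites has it as its right site. Thus the cell begins with occupation numbers $1^w0^w$, and we fill it with a random diamond.

Next consider an interior cell with $\epsilon x>0$. Initially $A^\dagger=A$, where the reflection is that of our $2m$ sites, and the kite is symmetric. So the occupation numbers of $A^\dagger$ follow the same evolution as those of $A$. We fill the cell with the reflection of a random diamond for $A^\dagger$. At each gate outside the interior cells we use a move chosen by some fixed rule. By Proposition \ref{p:diamond} and Lemma \ref{l:particles}, the resulting random circuit $G$ is a crossing.

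List its pieces in order as $g_1,\dots,g_r$. A piece is a gate outside the interior cells, the initial local gates of a diamond, or a staircase. Let $A_i$ be the image of $A$ under the first $i$ pieces. Since $A_i$ is determined by $A_r$ and $g_{i+1},\dots,g_r$, the chain rule gives
$$H(A_r)\ge H(g_1,\dots,g_r)-\sum_{i}H(g_i\mid A_i).$$
Each gate of an interior cell carries two fresh bits, so the first term is at least $4m^2-O(mw)$. There are $O(m^2/w^2)$ interior cells. The pieces which are not staircases contribute $O(mw+m^2/w)$ to the sum. By Proposition \ref{p:diamond}, the staircases contribute $O(m^2w^{-1}\log^2m)$. Hence $H(A_r)\ge4m^2-O(m^{3/2}\log^2m)$. Choose one circuit for each value of $A_r$.
\end{proof}

\section{Couriers and tours}\label{s:tours}

From now on $n$ is large. Put
$$N=4\lceil n^{1/9}\rceil,\qquad s=\lceil n^{7/9}\log^2n\rceil,\qquad m=\lfloor (n-2s)/N\rfloor.$$
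Then $m=\Theta(n^{8/9})$, $s=o(m)$ and $m=O(Ns)$. Divide the line into $N+2$ {\it blocks}: a left {\it courier} of $s$ sites, then $N$ {\it ordinary} blocks of $m$ sites, then a right courier with the remaining sites. The right courier has between $s$ and $2s$ sites.

\subsection{The wall}
For $1\le\ell\le N$ and $1\le j<N$ with $j\equiv\ell\pmod 2$, the {\it tile} $(\ell,j)$ is a circuit on the $j$-th and $(j+1)$-st ordinary blocks from the left. It has shape $K_{-1}$ for odd $\ell$ and $K_{1}$ for even $\ell$. The {\it wall} consists of the rows of tiles $\ell=1,\dots,N$ in order. If each tile is viewed as an exchange of its two blocks, the wall is the odd--even transposition network. It exchanges each pair of ordinary blocks exactly once.

\begin{lemma}\label{l:wall}
The wall can be scheduled so that the gates of row $\ell$ lie in layers $2m\ell+O(m)$.
\end{lemma}

\begin{proof}
Delay row $2i+1$ by $(4m+2)i$ layers, and row $2i+2$ by $m+2$ further layers. Consider the $y$-th site from the middle cut of a tile, where $1\le y\le m$. By \eqref{e:quad}, its gates lie in layers $[y+1,4m-3y+3]$ of $K_{-1}$, or in layers $[3y-1,4m-y+1]$ of $K_1$. In the next row, $y$ is replaced by $m+1-y$. The inequalities
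\begin{align*}
4m-3y+3&<(m+2)+3(m+1-y)-1,\\
(m+2)+4m-y+1&<(4m+2)+(m+1-y)+1
\end{align*}
show that consecutive rows do not collide. Rows two apart occupy disjoint sets of layers. Finally, $\ell\le N\le m$.
\end{proof}

We divide the wall into five {\it phases}. For the tile $(\ell,j)$ put $\delta=|j-N/2|/2$. The tile is in phase $p$ if exactly $p-1$ of the numbers
$$N/4-\delta\ \le\ N/4+\delta\ \le\ 3N/4-\delta\ \le\ 3N/4+\delta$$
are less than $\ell$. These numbers change by $1/2$ when $j$ changes by $1$. So the phases weakly increase on each block, and the wall factors as $B_5B_4B_3B_2B_1$, where $B_p$ is phase $p$. Phases $2$ and $4$ have no tile with $j=N/2$, so they act separately on the two halves of the ordinary blocks.

\subsection{Steps}
A {\it step} is an arbitrary symplectic map on the union of a courier and an adjacent ordinary block, after which we redivide this interval so that the two blocks have changed places. The {\it plain} step is the permutation of sites which carries each block to its new place. We show that a step delays the courier by only about $m$ layers.

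\begin{lemma}\label{l:step}
Let $1\le a\le m/2$ and $r=a+m$. Every $G\in\Sp(V_{[1,r]})$ can be written as $g_2Fg_1$, where $g_1\in\Sp(V_{[a+1,r]})$, $g_2\in\Sp(V_{[1,m]})$, and $F$ has a circuit on $[1,r]$ of depth $m+O(a)$.
\end{lemma}

\begin{proof}
We first find $F_0$ of depth $m+O(a)$ with $F_0V_{[1,a]}=V_{[m+1,r]}$. We use the Jordan--Wigner vectors
$$\gamma_{2i-1}=Z_1+\cdots+Z_{i-1}+X_i,\qquad\gamma_{2i}=\gamma_{2i-1}+Z_i.$$
They form a basis, and $\omega(\gamma_e,\gamma_f)=1$ for $e\neq f$. So the transvection along $\gamma_e+\gamma_{e+1}$ swaps $\gamma_e$ with $\gamma_{e+1}$ and fixes the others. For $e=2i-1$ it is a local gate. For $e=2i$ it is $\Lambda(X_i,X_{i+1})$ times local gates.

Use these transpositions to shift each of the indices $2a+1,2a,\dots,1$ up by $2m-1$. The index $2a+1-j$ can pass the cut $i$ in layer $i+2j$, with the local transpositions placed between layers. So the depth is $m+O(a)$. The even sums of $\gamma_1,\dots,\gamma_{2a+1}$ form a nondegenerate $2a$-dimensional subspace of $V_{[1,a+1]}$. Its image consists of the even sums of $\gamma_{2m},\dots,\gamma_{2r}$, and lies in $V_{[m,r]}$. By Witt's theorem and Theorem \ref{t:MY}, we obtain $F_0$ by adding circuits of depth $O(a)$ at the two ends.

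Now let $Y=G^{-1}V_{[m+1,r]}$. Its projection to $V_{[a+1,r]}$ has dimension at most $2a$, and so lies in a nondegenerate subspace of dimension $4a$. Choose $g_1$ with $g_1Y\subset V_{[1,3a]}$, and then $F_1\in\Sp(V_{[1,3a]})$ with $F_1g_1Y=V_{[1,a]}$. Then $G(F_0F_1g_1)^{-1}$ preserves $V_{[m+1,r]}$. So it equals $g_2F_2$ with $g_2\in\Sp(V_{[1,m]})$ and $F_2\in\Sp(V_{[m+1,r]})$. Take $F=F_2F_0F_1$.
\end{proof}

By reflection, the lemma also applies to steps to the left.

\subsection{Tours}
In a {\it leg}, each courier takes $N/2$ steps, either from its end of the line to the middle or from the middle to an end. A {\it meeting} is an arbitrary symplectic map on the two couriers while they are adjacent.

\begin{definition}
A {\it tour} is the product of the following ten stages, applied in order:
\begin{enumerate}
\item[(0)] a symplectic map $Q$ which preserves every block;
\item[(1)] the phase $B_1$;
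\item[(2)] the first leg, to the middle;
\item[(3)] the phase $B_2$, and a meeting;
\item[(4)] the second leg, back to the ends;
\item[(5)] the phase $B_3$;
\item[(6)] the third leg, to the middle;
\item[(7)] the phase $B_4$, and a meeting after which the couriers have changed places;
\item[(8)] the fourth leg, out to the ends;
\item[(9)] the phase $B_5$.
\end{enumerate}
Each tile acts on the sites which its two blocks occupy during its stage.
\end{definition}

\begin{proposition}\label{p:depth}
Every tour has depth at most $2n+O(Ns)$.
\end{proposition}

\begin{proof}
Let $y\le n/2$ denote the distance of a site from the middle of the line. Define functions $f_0\le f_1\le\dots\le f_5$ of $y$ by
$$f_0=0,\quad f_1=\tfrac n2-y,\quad f_2=\tfrac n2+y,\quad f_3=\tfrac{3n}2-y,\quad f_4=\tfrac{3n}2+y,\quad f_5=2n.$$
We first schedule each stage separately. The sites of the tile $(\ell,j)$ have $y=2m\delta+O(m)$, and $n=Nm+O(s)$. So Lemma \ref{l:wall} places the gates of phase $p$ between layers $f_{p-1}-O(m)$ and $f_p+O(m)$.

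In leg $p$, factor each step as in Lemma \ref{l:step}. For each courier, run the factors $F$ consecutively, allotting $m+O(s)$ layers to each. Run $g_1$ just before its factor $F$, and $g_2$ just after it. These two have depth $O(m)$. Moreover $g_1$ is disjoint from all earlier steps of the leg, and $g_2$ from all later ones. With a suitable starting time, every gate of leg $p$ then lies in layer $f_p+O(Ns)$. The map $Q$ and the two meetings have depth $O(m)$, and we start them in layers $0$, $\lfloor n/2\rfloor$ and $\lfloor 3n/2\rfloor$.

On each site, the stages now occur in the right order up to an error $O(Ns)$. Delay stage $q$ by $(q+1)CNs$ layers, for a large constant $C$. This gives a valid schedule.
\end{proof}

\section{Enumeration of tours}\label{s:enum}

Fix a family as in Theorem \ref{t:kite} for each kite, and a family as in Lemma \ref{l:family} for each type involving a courier. A tour is {\it basic} if
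\begin{enumerate}
\item the steps of the first two legs are plain, and the first meeting is the identity;
\item all tiles, the steps of the last two legs, and the second meeting belong to the chosen families.
\end{enumerate}
Let $\cS\subset\Sp(V)$ be the set of products of basic tours. In a basic tour, stages (2)--(4) multiply to $B_2$, acting with the couriers at the ends of the line.

\subsection{The number of basic tours}

\begin{proposition}\label{p:count}
We have $|\cS|\ge 2^{2n^2-O(n^{14/9}\log^2n)}$.
\end{proposition}

\begin{proof}
Label the blocks $1,\dots,N+2$ from left to right, and let $n_i$ be their sizes. Ignore the first two legs. A basic tour then consists of $Q$ followed by a sequence of crossings, and we let each crossing exchange the labels of its two blocks. The wall exchanges each pair of ordinary labels once. Each courier passes one half of the ordinary labels in the third leg, then the other courier, and then the other half in the fourth leg. So every pair of labels is exchanged exactly once; the exchanges form a reduced word for the longest permutation. In particular, the smaller label is on the left before each exchange.

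Let $V^{(c)}$ be the sum of the spaces of the first $c$ original blocks. We claim that at every moment the image of $V^{(c)}$ has occupation number $2$ on the blocks with labels at most $c$, and $0$ elsewhere. This holds after $Q$. Suppose that a crossing $G$ on an interval $I$ exchanges the labels $c_1<c_2$. If $c<c_1$ or $c\ge c_2$, the local subspace on $I$ is $0$ or $V_I$, and does not change. Otherwise it is the space $V'$ of the left block, and it becomes $GV'$. The claim follows from Lemma \ref{l:local} and the definition of a crossing.

Let $U$ be the product of the tour, and apply this to the last crossing $G$. We find $(UV^{(c_1)})[I]=GV'$, which determines $G$ within its family. Remove $G$ and repeat. In this way $U$ determines all the crossings, and then $Q$. By \eqref{e:order}, Lemma \ref{l:family} and Theorem \ref{t:kite},
$$\log|\cS|\ge\sum_i2n_i^2+\sum_{i<j}4n_in_j-O(N^2m^{3/2}\log^2m)=2n^2-O(n^{14/9}\log^2n).\qedhere$$
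\end{proof}

\subsection{Corrections of low rank}
The first two legs have not yet been used. They allow us to modify a basic tour. Let $E$ and $E'$ be the spaces of the left and right couriers in their original positions.

\begin{proposition}\label{p:correct}
Let $U_0\in\cS$ and $U\in\Sp(V)$. Suppose that $\rank(U-U_0)\le s$ and
$$\ker(U-U_0)+E=\ker(U-U_0)+E'=V.$$
Then $U$ is the product of a tour.
\end{proposition}

\begin{proof}
Write $U_0=RB_2B_1Q$, where $R$ is the product of stages (5)--(9), and define $g$ by $U=RB_2\,g\,B_1Q$. We will choose stages (2)--(4) so that their product is $B_2g$. Any step is a symplectic map on its two blocks followed by the plain step. We may therefore ignore the positions of the couriers and write $V=E\oplus P\oplus P'\oplus E'$, where $P$ and $P'$ are the spaces of the left and right halves of the ordinary blocks.

Let $W=\im(g-1)=\ker(g-1)^\perp$. We have $\ker(g-1)=B_1Q\ker(U-U_0)$, and $B_1Q$ preserves $E$ and $E'$. So $\dim W\le s$, and the projections of $W$ to $E$ and to $E'$ are injective.

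A uniform Lagrangian subspace of $E$ contains a given nonzero vector with probability less than $2^{-s}$. Hence some Lagrangian subspace of $E$ meets the projection of $W$ only in $0$. Let $e_1,e_2,\dots$ be a basis of it. Then $v\mapsto(\omega(v,e_a))_a$ is injective on $W$. For vectors $p_a\in P$, consider
\begin{equation}\label{e:h}
h=\prod_a\Lambda(e_a,p_a).
\end{equation}
This map adds $\sum_a\omega(v,e_a)p_a$ to the $P$-component of $v$. By injectivity we can choose the $p_a$ so that every vector of $hW$ has $P$-component zero. Choose $h'\in\Sp(P'\oplus E')$ in the same way, and put $k=hh'$. Then $kW\subset E\oplus E'$. So $G=kgk^{-1}$ fixes $P\oplus P'$ pointwise, and is a meeting. We have
$$B_2g=(B_2k^{-1}B_2^{-1})\,(B_2G)\,k.$$

It remains to see that the two outer factors are legs. Since $B_2$ preserves $P$ and $P'$ and fixes the couriers, $B_2h^{-1}B_2^{-1}$ again has the form \eqref{e:h}, with the factors in reverse order. The same holds on the right. So it suffices to factor a map \eqref{e:h} into steps, visiting the blocks of $P$ in any prescribed order.

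For $v\in P$ we have $hv=v+\sum_a\omega(v,p_a)e_a$. Let $h_i$ be defined by \eqref{e:h} with each $p_a$ replaced by its component in the $i$-th block. Then $h_i$ acts only on $E$ and that block. The product of the $h_i$, in any order, agrees with $h$ on $P$. It therefore differs from $h$ by a right factor in $\Sp(E)$, which we absorb into the first step.
\end{proof}

\section{Concentration in the rank metric}\label{s:conc}

In this section we show that Proposition \ref{p:correct} applies to almost every $U$. Only the size of $\cS$ matters.

\begin{theorem}\label{t:conc}
There is a constant $C$ with the following property. Let $D\ge2n$ and $C\sqrt{D\log n}\le s\le n$. Let $\cS\subset\Sp(V)$ have density at least $2^{-D}$, and let $E,E'\subset V$ have dimension at least $2s$. Then for all but a proportion $O(1/n)$ of the $U\in\Sp(V)$ there is $U_0\in\cS$ with $\rank(U-U_0)\le s$ and
$$\ker(U-U_0)+E=\ker(U-U_0)+E'=V.$$
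\end{theorem}

We first prove two lemmas about bilinear forms on $\F_2^\nu$. Distances between distributions are in total variation.

\subsection{Alternating and symmetric forms}
Given $D\ge\nu$, put
$$\kappa=\lceil\sqrt{D\log\nu}\,\rceil,\qquad r=\lceil 2D/\kappa\rceil,\qquad k=2\kappa+\lceil5r\log\nu\rceil.$$
Thus $k=O(\sqrt{D\log\nu})$. We assume that $k<\nu$.

\begin{lemma}\label{l:alt}
Let $\alpha$ be uniform on a set of alternating forms of density at least $2^{-D}$. Let $K$ be an independent uniform subspace of codimension $k$. On average over $K$, the distribution of $\alpha|_K$ is within $O(1/\nu)$ of the uniform distribution on alternating forms on $K$.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_{\nu-k}$ be a uniform ordered basis of $K$. Fix $j$, and put $Y=\langle v_1,\dots,v_{j-1}\rangle$ and $v=v_j$. We show that, given $v_1,\dots,v_j$ and $\alpha|_Y$, the functional $\alpha(v,\cdot)|_Y$ is on average within $O(\nu^{-2})$ of uniform. Summing over $j$ then proves the lemma.

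Choose $Y'\supset Y$ uniformly among the subspaces of dimension $j-1+2\kappa$ which do not contain $v$. By symmetry, $v$ is uniform outside $Y'$ given $Y'$. Given both $Y'$ and $v$, the tuple $(v_1,\dots,v_{j-1})$ is a uniform independent tuple in $Y'$. All of these are independent of $\alpha$. Given $Y'$, $v$ and $\alpha|_{Y'}$, call a functional on $Y'$ {\it heavy} if the conditional probability that it equals $\alpha(v,\cdot)|_{Y'}$ exceeds $2^\kappa/|Y'|$. At most a proportion $2^{-\kappa}$ of the functionals are heavy. (If a value of $\alpha|_{Y'}$ has probability zero, we call none heavy.)

Fix $Y'$, and let $\eta(\alpha)$ be the proportion of the $v\notin Y'$ for which $\alpha(v,\cdot)|_{Y'}$ is heavy. Choose $r$ such vectors $v$ independently and uniformly. They are linearly dependent modulo $Y'$ with probability at most $2^{r+2\kappa-k}$. Suppose that they are independent modulo $Y'$. For a form which is uniform among {\it all} alternating forms, the $r$ functionals are then independent and uniform given the restriction to $Y'$. So they are all heavy with probability at most $2^{-\kappa r}$. For our $\alpha$ this probability is at most $2^{D-\kappa r}\le2^{-\kappa r/2}$. Hence
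$$\E\eta\le(\E\eta^r)^{1/r}\le\bigl(2^{-\kappa r/2}+2^{r+2\kappa-k}\bigr)^{1/r}\le2^{-\kappa/2}+2\nu^{-5}.$$

Now condition on $Y'$, $v$ and $\alpha|_{Y'}$. Let $\mu$ be the conditional distribution of $\alpha(v,\cdot)|_{Y'}$ with the heavy values removed, and let $\mu_Y$ be its image under restriction to $Y$. Two distinct functionals agree on $Y$ with probability at most $1/|Y|$. So the expected squared $\ell^2$ distance from $\mu_Y$ to the constant measure of the same mass is at most $\sum_\lambda\mu(\lambda)^2\le2^\kappa/|Y'|$. By Cauchy--Schwarz, the expected $\ell^1$ distance is at most $(2^\kappa|Y|/|Y'|)^{1/2}=2^{-\kappa/2}$.

Thus $\alpha(v,\cdot)|_Y$ is on average within $2^{-\kappa/2}+\E\eta=O(\nu^{-2})$ of uniform, given $v_1,\dots,v_j$, $Y'$ and $\alpha|_{Y'}$. By convexity the same holds when we condition only on $v_1,\dots,v_j$ and $\alpha|_Y$.
\end{proof}

\begin{lemma}\label{l:sym}
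Let $\mathcal A$ be a set of symmetric forms of density at least $2^{-D}$. There are independent random symmetric forms $M$ and $P$ such that
\begin{enumerate}
\item $M\in\mathcal A$ and $\rank P\le 2k+1$;
\item the distribution of $P$ is invariant under $\mathrm{GL}_\nu(\F_2)$;
\item $M+P$ is within $O(1/\nu)$ of the uniform distribution on symmetric forms.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be uniform among the members of $\mathcal A$ with the most frequent diagonal. Then $M=M_0+\alpha$, where $M_0$ is fixed and $\alpha$ is as in Lemma \ref{l:alt}. Choose $K$ as in that lemma. Let $\beta$ be uniform among the alternating forms with $\beta|_K=0$, and let $\lambda$ be a uniform linear functional. Put $P=\beta+\lambda\otimes\lambda$. Then (1) and (2) hold.

Given $K$ and $\alpha$, the form $\alpha+\beta$ is a uniform alternating extension of $\alpha|_K$. So $\alpha+\beta$ is within $O(1/\nu)$ of a uniform alternating form. Adding $\lambda\otimes\lambda$ to a uniform alternating form gives a uniform symmetric form. This proves (3).
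\end{proof}

\subsection{From forms to the symplectic group}
In a symplectic space of dimension $2\nu$, there are $\prod_{i=1}^\nu(2^i+1)<\frac52\,2^{\nu(\nu+1)/2}$ Lagrangian subspaces. Those complementary to a fixed Lagrangian subspace $T$ are the graphs of the symmetric maps $Y\to T=Y^*$, where $Y$ is a fixed Lagrangian complement of $T$. We also use the result of MacWilliams \cite{Mac} that, in each dimension $h$, the proportion of nondegenerate symmetric forms over $\F_2$ is $\prod_{i\le h,\ i\text{ odd}}(1-2^{-i})>2/5$.

These facts imply that a uniform Lagrangian subspace is complementary to two given ones $\Gamma,\Gamma'$ with probability at least $1/7$. Indeed, it is complementary to $\Gamma$ with probability more than $2/5$. It is then described by a uniform symmetric form. It is also complementary to $\Gamma'$ exactly when this form is nondegenerate on a fixed subspace of dimension $\nu-\dim(\Gamma\cap\Gamma')$.

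\begin{proof}[Proof of Theorem \ref{t:conc}]
Let $\nu=2n$. Let $\cS'$ be the set of $U$ for which the conclusion fails, and suppose that its density $\rho$ is positive. The graph $\Gamma_U$ of each $U\in\Sp(V)$ is Lagrangian in $V\oplus V$. Average the preceding estimate over pairs in $\cS\times\cS'$. We obtain a Lagrangian subspace $T$ which is complementary to at least $1/7$ of the graphs from $\cS$, and to at least $1/7$ of those from $\cS'$. These graphs correspond to sets $\mathcal A$ and $\mathcal A'$ of symmetric forms on $Y$. By \eqref{e:order}, their densities are at least $2^{-D-4}$ and $\rho/16$.

Apply Lemma \ref{l:sym} to $\mathcal A$, with $D+4$ in place of $D$. If $C$ is large, then $2k+1\le s$. We obtain $M$ and $P$ such that
\begin{equation}\label{e:low}
\Pr(M+P\in\mathcal A')\ge\rho/16-O(1/n).
\end{equation}
Let $U_0\in\cS$ correspond to $M$. Let $\theta:V\to Y$ be the isomorphism which sends $v$ to the projection of $(v,U_0v)$ along $T$. Given $M$, the subspace $\ker P$ has a $\mathrm{GL}(Y)$-invariant distribution and codimension at most $s$. If $\ker P+\theta E\ne Y$, then some nonzero functional vanishes on both summands. Fewer than $2^{\nu-2s}$ nonzero functionals vanish on $\theta E$, and each vanishes on $\ker P$ with probability at most $2^{s-\nu}$. The same holds for $E'$. So with probability at least $1-2^{1-s}$ we have
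$$\ker P+\theta E=\ker P+\theta E'=Y.$$

Suppose that these equalities hold and that $M+P$ corresponds to some $U\in\Sp(V)$. Computing $\Gamma_U\cap\Gamma_{U_0}$ in two ways gives $\theta\ker(U-U_0)=\ker P$. Hence $U$ satisfies the conclusion of the theorem, and $M+P\notin\mathcal A'$. The probability in \eqref{e:low} is therefore at most $2^{1-s}$, and $\rho=O(1/n)$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:all}]
The lower bound was proved in Section \ref{s:back}. Let $\cS$ be the set of products of basic tours. By Proposition \ref{p:count} and \eqref{e:order}, it has density at least $2^{-D}$ with $D=\Theta(n^{14/9}\log^2n)$. Then
$$\sqrt{D\log n}=O(n^{7/9}\log^{3/2}n)=o(s),$$
so Theorem \ref{t:conc} applies to $\cS$ and the spaces $E,E'$ of the couriers. By Proposition \ref{p:correct}, all but a proportion $O(1/n)$ of the elements of $\Sp(V)$ are products of tours. By Proposition \ref{p:depth}, they have depth at most
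$$2n+O(Ns)=2n+O(n^{8/9}\log^2n).$$
This proves Theorem \ref{t:main}.

Let $\mathcal T$ be the set of these elements. For large $n$ it has density greater than $1/2$. So for every $U\in\Sp(V)$ the sets $\mathcal T$ and $U\mathcal T^{-1}$ meet, and $U$ is a product of two elements of $\mathcal T$. This proves Theorem \ref{t:all}.
\end{proof}

Our argument leaves the following question open.

\begin{problem}
Does every element of $\Sp(V)$ have depth at most $2n+o(n)$?
\end{problem}

\end{document}
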